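# The connectivity transition for random graphs on surfaces of growing genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choose a graph uniformly from the labelled graphs on $n$ vertices of Euler genus at most $h$. We prove that it is connected with probability $\pi(h/n)+o(1)$, uniformly in $h$. The function $\pi$ is explicit and continuous, and increases strictly from the planar value $0.963\ldots$ to $1$. We also determine the limiting fragment and, when $h=O(n)$, the number of such graphs up to a factor $\exp(o(n))$.

## 1. Introduction

Throughout, genus means Euler genus. Following McDiarmid and Saller [10], let $\mathcal A^h$ be one of four classes of simple labelled graphs:

- $\mathcal{OE}^h$, the graphs embeddable in an orientable surface of genus at most $h$;
- $\mathcal{NE}^h$, its non-orientable analogue, with $\mathcal{NE}^0$ the planar graphs;
- their union $\mathcal E^h$;
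- their intersection.

Let $\mathcal A^h_n$ consist of the graphs in $\mathcal A^h$ on $\{1,\dots,n\}$, and let $R_{n,h}$ be uniform in $\mathcal A^h_n$. The *fragment* of a graph is the unlabelled graph left after deleting a largest component.

Let $C(x)$ be the exponential generating function of connected planar graphs, and let $\rho\approx1/27.2269$ be its radius of convergence. Put $p^*=\exp(-C(\rho))\approx0.963$. For $0\le x\le\rho$, the random graph $BP(x)$ has, independently for each unlabelled connected planar graph $H$, a Poisson number of components $H$ with mean $x^{v(H)}/|\mathrm{Aut}\,H|$.

### Previous results

For fixed $h$, the probability $P_{n,h}$ that $R_{n,h}$ is connected tends to $p^*$, and precise enumeration is known [2, 6, 7]. For $h=h(n)$, McDiarmid and Saller [10] proved that the fragment is planar with high probability, and that

- $\limsup P_{n,h}\le p^*$ if $h=o(n/\log^3n)$;
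- $\liminf P_{n,h}<1$ if $h=O(n/\log n)$ and $h$ is non-decreasing;
- $P_{n,h}\to1$ if $h/n\to\infty$.

In [11] they showed that $(|\mathcal A_n^h|/n!)^{1/n}\to1/\rho$ if $h=o(n/\log^3n)$, and that $|\mathcal A^h_n|=2^{\Theta(n)}h^hn!$ if $h=O(n)$. The limiting fragment was also found for the hereditary part of the class when $h=o(n/\log^3n)$ [9, 10]. To my knowledge, these are the best previous results. They leave the connectivity threshold anywhere between $n/\log n$ and $n$.

### New results

**Theorem 1.** There is a continuous, strictly decreasing bijection $\xi:[0,\infty]\to[0,\rho]$, the same for all four classes, with the following property. If $n\to\infty$ and $h/n\to\theta\in[0,\infty]$, then:

1. The fragment of $R_{n,h}$ converges in total variation to $BP(\xi(\theta))$. In particular,
$$P_{n,h}\to\pi(\theta):=\exp\bigl(-C(\xi(\theta))\bigr).$$
2. $n|\mathcal A^h_{n-1}|/|\mathcal A^h_n|\to\xi(\theta)$.
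3. The proportion of vertices that are leaves tends to $\xi(\theta)$ in probability.

Moreover, $1-\pi(\theta)\sim(\frac34-\log2)/(\theta\log\theta)$ as $\theta\to\infty$.

Compactness of $[0,\infty]$ gives $\sup_h|P_{n,h}-\pi(h/n)|\to0$, and hence the following.

**Corollary 2.** For every function $h=h(n)$ we have $\liminf P_{n,h}\ge p^*$, and

- $P_{n,h}\to p^*$ if and only if $h=o(n)$;
- $\limsup P_{n,h}<1$ if and only if $h=O(n)$;
- $P_{n,h}\to1$ if and only if $h/n\to\infty$.

This settles the conjecture and both questions at the end of [10, Section 7].

To define $\xi$, let a second variable $y$ mark edges in $C(x,y)$. A *planar network* is a simple graph with two distinguishable unlabelled poles that becomes a 2-connected planar multigraph when an edge is added between the poles. Let $N(x,y)$ be the exponential generating function of planar networks, and put
$$X=x\,\partial_xC(x,y),\qquad D=N(X,y).$$
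Explicit equations for these series are in [3, 7]. Let $(r,s)$ be the least non-negative solution of
$$r=XD(1+s)^2,\qquad s=D(1+r)^2.\tag{1}$$
With $T=1+3r+3s+2r^2+2s^2+rs$, put $p=r(1+r)/T$ and $q=s(1+s)/T$. Then define
$$a=p(1-p-2q),\quad b=q(1-2p-q),\quad \delta=\sqrt{(1-2p-2q)^2-4pq},\tag{2}$$
$$L_a=\log\frac{1-2q+\delta}{1-2q-\delta},\quad L_b=\log\frac{1-2p+\delta}{1-2p-\delta},\quad S=\delta-2aL_a-2bL_b,\tag{3}$$
and finally
$$\psi(x,y)=\log(2b/S).$$
For $0<\theta<\infty$, $\xi(\theta)$ is the unique $x\in(0,\rho)$ with $\theta x\,\partial_x\psi(x,1)=1$. Also $\xi(0)=\rho$ and $\xi(\infty)=0$.

**Theorem 3.** Let $\kappa=2$ for $\mathcal{NE}$ and $\mathcal E$, and $\kappa=1$ for the other two classes. If $h/n\to\theta<\infty$, then
$$|\mathcal A^h_n|=n!\,h!\,\kappa^h\exp\Bigl(n\inf_{0<x<\rho}\{\theta\psi(x,1)-\log x\}+o(n)\Bigr).\tag{4}$$
The number of edges of $R_{n,h}$, divided by $n$, converges in probability. The limit is $\theta\,\partial_y\psi(\xi(\theta),1)$ if $\theta>0$, and the planar constant $2.21326\ldots$ if $\theta=0$.

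In particular, if $h\log n/n\to t<\infty$, the growth constant exists and equals $\exp(t)/\rho$. So the planar growth constant persists throughout $h=o(n/\log n)$, and this range is best possible.

### Method

Section 3 counts maps of large genus by showing that Tutte's equation becomes linear in the limit. The idea of recovering the genus from a mean inverse degree appears in Budzinski and Louf's work on orientable triangulations [4]. Section 4 passes from maps to graphs through irreducible quadrangulations, as in the fixed-genus work [2, 6]. The uniqueness of embeddings used there is replaced by an approximate version valid in linear genus. Section 5 uses a ratio argument in the style of Kesten [8].

## 2. Preliminaries

A *map* is a connected multigraph cellularly embedded in a closed surface $\Sigma$, up to homeomorphism. If $\Sigma$ has genus $h$, the numbers of vertices, faces and edges satisfy $e=v+f+h-2$. A *root* is one of the $4e$ flags, on which automorphisms act freely.

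Put a white vertex in each face, join it to all corners of that face, and erase the old edges. This identifies maps with black-and-white bipartite quadrangulations $Q$ having $e$ faces. Flags correspond to sides of edges of $Q$.

We use the following known facts.

**(F1)** Membership of $\mathcal A^h$ is unaffected by adding or removing a bridge or a planar component. We have $P_{n,h}\ge1/3$, and the expected order of the fragment is less than $2$ (see [10, Section 3.4]). Also $\mathcal E^h\subseteq\mathcal{NE}^{h+1}$, and Euler genus is additive over components [11, 12].

**(F2)** [3, 7] For $y$ near $1$, let $\rho(y)$ be the radius of convergence of $C(\cdot,y)$. It is analytic in $y$, with $-\rho'(1)/\rho=2.21326\ldots$. At $x=\rho(y)$ there is $t\in(0,1)$ with
$$X=\frac{(1+3t)(1-t)^3}{16t^3},\qquad D=\frac{3t^2}{(1-t)(1+3t)}.$$
We call $(x,y)$ *admissible* if $y$ is in this neighbourhood of $1$ and $0<x<\rho(y)$.

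**(F3)** [1, 14] Rooted planar maps, including the edgeless map, weighted by $a^vb^f$, have generating function $\vec M_0=pq(1-2p-2q)$, where
$$p=a+p^2+2pq,\qquad q=b+q^2+2pq.\tag{5}$$

**(F4)** [5, Theorem 3.1] On every surface, rooted bipartite quadrangulations with $e$ faces are in bijection with *well-labelled* rooted one-face maps with $e$ edges. These carry positive integer vertex labels that differ by at most $1$ along edges, and the root vertex has label $1$. The number of vertices labelled $i$ equals the number of vertices of the quadrangulation at distance $i$ from its root vertex.

**(F5)** [12, Section 5.5] A map is *polyhedral* if its faces are bounded by cycles of length at least $3$ and any two faces meet in nothing, one vertex or one edge. Its graph is then simple and 3-connected, and is non-planar unless $\Sigma$ is the sphere. The faces at any vertex form a disc whose graph is a wheel with a possibly subdivided rim.

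Call a positive pair $(a,b)$ *subcritical* if (5) has a positive solution with $2p+2q+2\sqrt{pq}<1$. This says that the Jacobian of the right side of (5) has spectral radius below $1$. By convexity, this solution is the least one, so it is the sum of the power series solution. The subcritical set is open and is closed under decreasing $a$ and $b$. On it, $\vec M_0$ converges and (2)–(3) define a function $S(a,b)$.

**Lemma 4.** For admissible $(x,y)$, the solution of (1) exists and gives a subcritical pair $(a,b)$. For $y=1$, the functions $r,s$ are analytic on $[0,\rho)$, and $\delta\to0$ as $x\uparrow\rho$.

*Proof.* By (F2), at $x=\rho(y)$ the pair $r_0=1/(3t)$, $s_0=(1+3t)/(3-3t)$ solves (1). It satisfies $4r_0s_0=(1+r_0)(1+s_0)$. It is the least solution, since subtracting the equations for a smaller solution $(r,s)$ would give
$$1=XD^2(2+r+r_0)(2+s+s_0)<4XD^2(1+r_0)(1+s_0)=1.$$
The series solution of (1) has non-negative coefficients, and so converges to $(r_0,s_0)$ at this point. For smaller $x$ it is analytic, with $r<r_0$ and $s<s_0$, whence $4rs<(1+r)(1+s)$. The claims now follow from
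$$1-2p-2q=\frac{(1+r)(1+s)}T,\qquad \delta^2=\frac{(1+r)(1+s)\bigl((1+r)(1+s)-4rs\bigr)}{T^2}.\qquad\square$$

## 3. Maps of large genus

In Sections 3 and 4, $\Sigma$ has genus $h\to\infty$. We put $\kappa=1$ if $\Sigma$ is orientable and $\kappa=2$ otherwise. The letter $c$ denotes positive constants, which may depend on the fixed parameters and change from line to line.

Fix a subcritical pair $(a,b)$. Let $\vec M_\Sigma(a,b)$ be the sum of $a^vb^f$ over rooted maps on $\Sigma$. Let $M_\Sigma(a,b)$ be the sum of $a^vb^f/|\mathrm{Aut}|$ over unrooted maps.

**Proposition 5.** We have $S>0$ and $M_\Sigma(a,b)=h!\,(2\kappa/S)^h\exp(o(h))$.

We start with cruder bounds.

**Lemma 6.** For $0<z<1$,
$$h!\,(2\kappa)^h\exp(-o(h))\le M_\Sigma(a,b)\le\vec M_\Sigma(a,b)\le \frac{h!\,(2\kappa)^h}{(1-z)^{2h}}\,\vec M_0(a/z^2,b/z^2).$$

*Proof.* Let $m_\Sigma(v,f)$ and $m_0(v,f)$ be the coefficients of the rooted series. By (F4), $m_\Sigma(v,f)$ counts well-labelled one-face maps with $f$ odd labels and $v-1$ even labels.

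Choose a spanning tree of such a map. It is a well-labelled rooted plane tree, so there are at most $m_0(v,f)$ possibilities for it. A tour of the tree meets $2(e-h)$ edge sides and $2h$ further half-edges. The map is determined by the positions of these half-edges, their pairing, and, in the non-orientable case, a twist for each pair. Hence
$$m_\Sigma(v,f)\le m_0(v,f)\binom{2e}{2h}(2h-1)!!\,\kappa^h.\tag{6}$$
The upper bound follows because $\binom{2e}{2h}\le z^{-2(v+f)}(1-z)^{-2h}$.

For the lower bound, there are at least $\frac12\kappa^h(2h-1)!!$ rooted one-vertex maps with $h$ edges and the same orientability as $\Sigma$. Let $j\le h$ be their most frequent genus. By (6), at most $c^hj!$ of them have genus $j$. Thus $(h-j)!\le h!/j!\le c^h$, so $h-j=o(h)$.

These maps have $h-j+1$ faces. In the root corner, insert $h-j$ twisted loops, or $(h-j)/2$ interlaced pairs of loops in the orientable case. This operation is injective, preserves $v$ and $f$, and gives maps on $\Sigma$ with at most $2h$ edges. Each has weight $\exp(o(h))$, and unrooting costs a factor at most $8h$. $\square$

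Now choose a random map on $\Sigma$ with probability proportional to $a^vb^f/|\mathrm{Aut}|$. Fix $\lambda>1$ with $(\lambda a,\lambda b)$ subcritical. Lemma 6 gives $\mathbb E\lambda^{v+f}\le c^h$, so by Jensen's inequality
$$h\le\mathbb Ee=O(h).\tag{7}$$

For a quadrangulation $Q$ of $\Sigma$, define three parameters.

- $Z$ is the sum of the squares of its vertex degrees.
- $B$ is the number of *bad* edges, meaning edges on a non-contractible cycle of length at most $4$.
- $\nu_L\le h$ is the largest number of vertex-disjoint cycles of length at most $L$ that are linearly independent in $H_1(\Sigma;\mathbb F_2)$. Equivalently, cutting along all these cycles leaves $\Sigma$ connected.

Call a subgraph *crossing* if it contains two cycles, possibly equal, with odd intersection number. Bilinearity of the intersection form shows that
$$k\text{ disjoint crossing subgraphs with at most }L\text{ edges each force }\nu_L\ge k.\tag{8}$$
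By Cauchy–Schwarz, in any multigraph whose squared degrees sum to $Z$,
$$\text{at most }\sqrt{|U|Z}\text{ edges meet a given vertex set }U.\tag{9}$$

**Lemma 7.** We have (i) $\mathbb EZ=O(h)$; (ii) $\mathbb E\nu_L=o(h)$ for each fixed $L$; and (iii) $\mathbb EB=o(h)$.

*Proof.* (i) Take a rooted map whose root face has degree $d$. There are $d+1$ ways to split this face by a new root edge starting at the root corner, and this operation is injective. Therefore
$$b\,\mathbb E\sum_{\text{faces}}2d(d+1)\le4\,\mathbb Ee.$$
Duality gives the same bound for vertices, with $a$ in place of $b$. Now use (7).

(ii) Let $k=\lceil\varepsilon h\rceil$. Consider $Q$ together with an ordered list of $k$ cycles as in the definition of $\nu_L$. Cut along them, producing $j\le2k$ holes of even length at most $2L$. *Cap* each hole by a new white vertex joined to all its black boundary vertices. The result is a connected quadrangulation $Q'$ of genus $h-j$, and the weight changes by a factor at most $c^k$.

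We can recover $Q$ and the list from $Q'$, one flag for each hole, and a record of which cycles were one-sided. The flags locate the caps and specify the gluing. We have $(4e)^j\le c^jj!\lambda^e$. Lemma 6 at $(\lambda a,\lambda b)$, or (F3) if $j=h$, therefore gives
$$k!\,\mathbb P(\nu_L\ge k)\,M_\Sigma(a,b)\le c^h\sum_{j\le h}j!\,(h-j)!\le c^h(h+1)!.$$
By the lower bound in Lemma 6, $\mathbb P(\nu_L\ge k)\le c^h/k!\to0$. Since $\nu_L\le h$, this proves (ii).

(iii) Let $Y_m$ count the annuli in $Q$ that have at least $m$ faces and are bounded by two disjoint cycles of length at most $4$. Replace the interior of such an annulus by a fixed quadrangulation depending only on the boundary lengths, and mark a flag to locate it. Cap the removed annulus and mark a flag in each cap. These data determine the original configuration, and the weight changes by a bounded factor. Hence
$$\mathbb EY_m\le c\,\mathbb E[4e]\sum_{\substack{\text{rooted planar maps}\\ e\ge m}}4e\,a^vb^f\le\eta_mh,\tag{10}$$
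where $\eta_m\to0$ as $m\to\infty$, by subcriticality.

Take a maximal family of disjoint non-contractible cycles of length at most $4$, and let $k$ be its size. Cut along these cycles. Form a multigraph whose nodes are the resulting pieces and whose edges are the cycles, a one-sided cycle being a loop. Choose a spanning tree $\mathcal T$. At most $\nu_4$ cycles lie outside $\mathcal T$.

Call a piece *special* if it borders a cycle outside $\mathcal T$ or has positive genus. The number $\sigma$ of special pieces satisfies, for every $L$,
$$\sigma\le2\nu_4+e/L+2\nu_{4L}.$$
Indeed, the first two terms cover the pieces that border a cycle outside $\mathcal T$ or have more than $L$ faces. The other special pieces are crossing. Those in one colour class of $\mathcal T$ are disjoint in $\Sigma$, so (8) applies. By (ii) and (7), $\mathbb E\sigma=o(h)$.

Every leaf of $\mathcal T$ is special, since no piece is a disc. So $\mathcal T$ splits into at most $2\sigma$ paths whose internal nodes are annuli. Two cycles $m$ steps apart on such a path bound an annulus counted by $Y_m$. Thus
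$$k\le\nu_4+2\sigma m+Y_m.$$
Letting $h\to\infty$ and then $m\to\infty$, we obtain $\mathbb Ek=o(h)$ from (10).

Let $U$ be the set of at most $4k$ vertices on our cycles. By maximality, every bad edge has an end in $U$ or adjacent to $U$. Two applications of (9), with (i) and Cauchy–Schwarz, give $\mathbb EB=o(h)$. $\square$

*Proof of Proposition 5.* Let $W_\Sigma(z)$ be the sum of $a^vb^{f-1}z^d$ over rooted maps on $\Sigma$, where $d$ is the degree of the root face. Let $W_0$ be the planar analogue. Tutte's equation is
$$W_0(z)=a+z^2W_0(z)^2+bz\,\frac{W_0(1)-zW_0(z)}{1-z}.$$
Put $J(z)=(1-z)(1-2z^2W_0(z))+bz^2$. Completing the square gives
$$J(z)^2=(1-z+bz^2)^2-4z^2(1-z)\bigl(a(1-z)+z\vec M_0\bigr).$$
Substituting (F3) and factorising, we obtain
$$J(z)=\bigl(1-(1-q)z\bigr)\sqrt{(1-qz)^2-4p(1-p-q)z^2}\qquad(0\le z\le1).$$
The sign is correct because $J(0)=1$ and the right side does not vanish on $[0,1]$.

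On $\Sigma$ there are three possibilities for the root edge. It may be a bridge with a planar side, it may separate distinct faces, or its dual may be a non-contractible loop. In the last case, the two sides at a black corner of the corresponding quadrangle form a non-contractible 2-cycle. So at most $2B$ edges of a map are of the last kind. Deleting the root edge in the first two cases and using Lemma 7(iii), we get, for $0<z<1$,
$$W_\Sigma(z)=2z^2W_0(z)W_\Sigma(z)+bz\,\frac{W_\Sigma(1)-zW_\Sigma(z)}{1-z}+o(W_\Sigma(1)).$$
Therefore $W_\Sigma(z)/W_\Sigma(1)\to bz/J(z)$.

A face of degree $d$ has $2d$ flags, and $W_\Sigma(z)\le zW_\Sigma(1)$. Dominated convergence gives
$$\frac{\mathbb Ef}{\mathbb Ee}=2\int_0^1\frac{W_\Sigma(z)}{zW_\Sigma(1)}\,dz\longrightarrow2b\int_0^1\frac{dz}{J(z)}.$$
The substitution $1/z=q+w+p(1-p-q)/w$ turns the last integral into
$$\int_{1-p-q}^\infty\frac{dw}{w^2-(1-2q)w+p(1-p-q)}=\frac{L_b}\delta.$$
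By duality, $\mathbb Ev/\mathbb Ee\to2aL_a/\delta$. Euler's formula now gives $h/\mathbb Ee\to S/\delta$. Hence $S>0$ by (7), and
$$\mathbb E(v+f)/h\to(2aL_a+2bL_b)/S.\tag{11}$$

Differentiating (2) and (3) gives
$$\delta\,d\delta=-2(1-2p-q)\,dp-2(1-p-2q)\,dq,\qquad dL_a=\frac{(1-2q)\,d\delta+2\delta\,dq}{2p(1-p-q)},$$
and a symmetric formula for $dL_b$. These imply $d\delta=2a\,dL_a+2b\,dL_b$, so
$$dS=-2L_a\,da-2L_b\,db.\tag{12}$$

The derivative of $\log M_\Sigma(ta,tb)$ with respect to $\log t$ is the mean of $v+f$ at weights $(ta,tb)$. It increases with $t$, so dominated convergence applies on compact subintervals of $(0,1]$. By (11) and (12),
$$\frac1h\log\frac{M_\Sigma(a,b)}{M_\Sigma(ta,tb)}\to\log\frac{S(ta,tb)}{S(a,b)}\qquad(0<t<1).$$
Lemma 6 with $z=\sqrt t$ gives
$$-o(1)\le\frac1h\log\frac{M_\Sigma(ta,tb)}{h!\,(2\kappa)^h}\le-2\log(1-\sqrt t)+o(1).$$
Finally, $S(ta,tb)=1+O(t\log(1/t))$ as $t\downarrow0$. Let $h\to\infty$ and then $t\downarrow0$. $\square$

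## 4. From maps to graphs

Fix an admissible $(x,y)$, and let $(a,b)$ be the corresponding subcritical pair. Let $G_\Sigma(x,y)$ be the exponential generating function of connected graphs embeddable in $\Sigma$.

**Proposition 8.** $G_\Sigma(x,y)$ is finite for every $\Sigma$, and
$$G_\Sigma(x,y)=h!\,\kappa^h\exp\bigl(h\psi(x,y)+o(h)\bigr).$$

### 4.1 The irreducible core

For $h\ge3$, the universal cover of $\Sigma$ is the plane. Call a bipartite quadrangulation *irreducible* if its lift is simple and every 4-cycle of the lift bounds a face. The next decomposition is classical (compare [6]). We give a proof valid for both orientabilities.

**Lemma 9.** Every bipartite quadrangulation of $\Sigma$ arises uniquely from an irreducible one, its *core*, in two steps. First fill each face with a simple quadrangulation of a square. Then replace each edge by a quadrangulation of a 2-gon. Trivial replacements are allowed.

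*Proof.* Work in the lift. There are finitely many orbits of cycles of length at most $4$, so the discs they bound have bounded size.

Let $\ell\in\{2,4\}$, and suppose there are no cycles shorter than $\ell$. We claim that distinct maximal discs bounded by $\ell$-cycles have disjoint interiors. Otherwise the union of their boundaries is 2-connected. Consider its outer cycle and the boundary of one of its faces lying in both discs. An edge on both these cycles lies on both original cycles, so their lengths sum to at most $2\ell$. The outer cycle thus has length $\ell$, contradicting maximality. For $\ell=2$, distinct maximal discs also share no edge, since their union would be a larger such disc. No non-trivial deck transformation preserves a disc, by Brouwer's theorem.

We may therefore collapse each maximal 2-gon to an edge, and then empty each maximal square. Both operations descend to $\Sigma$, and the result is irreducible.

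For uniqueness, we check that these operations undo any replacements. This is immediate for 2-gons inserted in a simple lift. Filling squares adds no edge between core vertices, so it keeps the lift simple. It remains to show that every 4-cycle after filling lies in one closed core face.

A 4-cycle that does not must cross some face between two distinct corners $u,u'$. If the crossing path has length $3$, simplicity forces the fourth edge to be a side of that face. So the path has length $2$, and $u,u'$ are opposite corners. The other half of the cycle passes through another core vertex or another core face. In either case $u,u'$ have three common neighbours in the lifted core. The outer cycle of this $K_{2,3}$ contradicts irreducibility. $\square$

The weight of the replacements of an edge is $E=\vec M_0/(ab)$. Let $F$ count simple quadrangulations of a square by their inner black and white vertices. A filling with $i$ inner vertices has $2i$ inner edges, and the core has twice as many edges as faces. Each core face therefore carries weight $\Lambda=E^2F(aE^2,bE^2)$.

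The objects counted by $F$ correspond to rooted non-separable planar maps with at least two edges. Decomposing a rooted planar map at its root block [13] gives
$$E=1+(a+b)E^2+abE^2\Lambda.$$
In terms of $r,s$, direct substitution yields
$$a=\frac{r(1+r)^2(1+r+s)}{T^2},\qquad b=\frac{s(1+s)^2(1+r+s)}{T^2},$$
$$E=\frac T{(1+r+s)^2},\qquad\Lambda=\frac{T^2}{(1+r)^2(1+s)^2(1+r+s)}.$$
By (1), $a\Lambda=XD$ and $b\Lambda=D$. Summing over maps $K$ on $\Sigma$ with irreducible quadrangulation and using Euler's formula, we obtain
$$I_\Sigma:=\sum_K\frac{X^{v(K)}D^{e(K)}}{|\mathrm{Aut}\,K|}=b^{h-2}M_\Sigma(a,b)=h!\,\kappa^h\exp(h\psi+o(h)).\tag{13}$$
Moreover, the core of the random map of Section 3 has law proportional to the terms of this sum.

### 4.2 The upper bound

In terms of maps, Lemma 9 replaces each edge of $K$ by a plane network and then inserts planar maps in the corners. If the resulting graph is simple, so are all the inserted pieces.

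A connected graph cellularly embedded in $\Sigma$ is therefore determined by a rooted core, a planar network for each core edge, and a rooted connected planar graph at each resulting vertex. Since the core has no more edges than the original map, the generating function of these data is at most
$$b^{h-2}\vec M_\Sigma(a,b)=O(h)\,I_\Sigma.$$

Graphs with a cellular embedding of genus at most $2$ also have finite total weight. To see this, attach by a bridge a fixed graph cellularly embedded in genus $4$, and apply the previous bound at a slightly larger $x$.

A connected graph embeddable in $\Sigma$ has a cellular embedding of some genus $j\le h$, orientable if $\Sigma$ is. For any fixed $t>0$ we have
$$\sum_{j\le h}j!\,t^j\le h!\,t^h\sum_{i\ge0}\frac{t^{-i}}{i!}.$$
Summing over $j$ and using (13) proves finiteness and the upper bound in Proposition 8.

### 4.3 The lower bound

**Lemma 10.** There are families $\mathcal K_\Sigma$ of polyhedral maps on $\Sigma$ such that
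$$\sum_{K\in\mathcal K_\Sigma}\frac{X^{v(K)}D^{e(K)}}{|\mathrm{Aut}\,K|}\ge I_\Sigma\exp(-o(h)).$$
Uniformly over these families, $Z=O(h)$ and $\nu_L=o(h)$ for each fixed $L$.

*Proof.* The core can be realised as a subgraph of $Q$, so Lemma 7 also holds for the random core. Markov's inequality and a diagonal choice give $\varepsilon_h\to0$ and $L_h\to\infty$ such that the cores with
$$Z\le ch,\qquad B\le\varepsilon_hh,\qquad\nu_{L_h}\le\varepsilon_hh$$
carry at least half of $I_\Sigma$.

Modify each such quadrangulation as follows. Subdivide every bad edge into a path of length $5$. Each affected face becomes a polygon of even length between $8$ and $20$. Inside it, draw two concentric cycles of the same length. Join the polygon to the outer cycle, and the outer cycle to the inner one, by matching corresponding corners. Join a central vertex to every second vertex of the inner cycle. Call the vertices inside the polygons *interior*. The result is a bipartite quadrangulation $Q^+$.

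We claim that every cycle of length at most $4$ in $Q^+$ is a facial 4-cycle.

- A cycle without interior vertices cannot use a subdivided edge. It is therefore an old cycle with no bad edge. So it is contractible, and by irreducibility it bounds an unchanged face.
- A cycle with only interior vertices is facial by construction.
- Any other cycle crosses a polygon, either by a path of length $3$ between consecutive corners, or by a path of length $4$ between corners two steps apart. In the first case its last edge is the intervening side, because there are no 2-cycles on non-interior vertices. It is then facial. In the second case the two corners are the same vertex. This requires such a 2-cycle or a vertex of degree $1$, and neither exists.

It follows that $Q^+$ has no $K_{2,3}$, since three facial 4-cycles there would form a sphere. It therefore has no vertex of degree $2$ either. In the corresponding map, faces are bounded by cycles of length at least $3$. Two faces share at most two vertices, and if they share two then they share an edge between them. So the map is polyhedral.

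We added $O(B)=o(h)$ vertices of bounded degree and at most doubled the old degrees. Thus $Z=O(h)$, each $\nu_L$ increases by at most $o(h)$, and the weight changes by a factor $\exp(o(h))$.

The core is recovered from $Q^+$ by specifying its interior and subdividing vertices. These are $o(h)$ of its $O(h)$ vertices, so there are $\exp(o(h))$ choices. Automorphism groups have order $O(h)$ and do not affect the estimate. $\square$

**Lemma 11.** Each labelled graph has at most $\exp(o(h))$ embeddings belonging to $\mathcal K_\Sigma$, uniformly over graphs.

*Proof.* Fix one such embedding $\Pi$, and let $\Pi'$ be another. For a vertex $u$, let $W_u$ be the subdivided wheel formed by the $\Pi'$-faces at $u$. Call $u$ *changed* if $\Pi$ and $\Pi'$ induce inequivalent embedding schemes (rotations and edge signs) on $W_u$.

We first show that only $o(h)$ vertices are changed. The scheme induced on $W_u$ by $\Pi'$ is planar, and $W_u$ has a unique planar embedding by Whitney's theorem. So if $u$ is changed, $\Pi$ induces a scheme of positive genus, and $W_u$ is crossing in $\Pi$.

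Let $Q_u$ consist of the edges of $Q(\Pi)$ that meet $V(W_u)$. Each edge of $W_u$ is homotopic, with its ends fixed, to a two-edge path in $Q_u$. Hence $Q_u$ is also crossing.

Let $\Gamma$ be the union of $Q(\Pi)$ and $Q(\Pi')$, identified along their black vertices. Its squared degrees sum to $O(h)$, and $Q_u$ lies within distance $3$ of $u$ in $\Gamma$. Fix $d\ge2$. There are $O(h/d^2)$ vertices of degree greater than $d$ in $\Gamma$. By six applications of (9), at most $\eta(d)h$ vertices lie within distance $6$ of them, where $\eta(d)\to0$ as $d\to\infty$.

From the other changed vertices, greedily select a proportion at least $d^{-7}$ at pairwise distance greater than $6$. Their subgraphs $Q_u$ are disjoint and have at most $d^3$ edges each. By (8), the number of changed vertices is at most
$$\eta(d)h+d^7\nu_{d^3}(Q(\Pi)).$$
Letting $h\to\infty$ and then $d\to\infty$ shows that this number is $o(h)$, uniformly.

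Now choose the local orientations of $\Pi'$ so that its rotations agree with those of $\Pi$ at all unchanged vertices. Suppose $u,u'$ are adjacent and unchanged. The two schemes on $W_u$ differ by reversing some local orientations. Both $u$ and $u'$ have degree at least $3$ in $W_u$ and their rotations agree, so neither is reversed. Hence the sign of $uu'$ agrees too.

Thus $\Pi'$ is determined by the set $U$ of changed vertices, their rotations, and the signs of the edges meeting $U$. There are $\exp(o(h))$ choices for $U$. Given $U$, the logarithm of the number of remaining choices is at most
$$\sum_{u\in U}\log\bigl(2^{\deg u}(\deg u)!\bigr)\le c\sum_{u\in U}(\deg u)^{3/2}\le c\,|U|^{1/4}Z^{3/4}=o(h).\qquad\square$$

By Lemmas 10 and 11, the labelled graphs $H$ underlying maps in $\mathcal K_\Sigma$ satisfy
$$\sum_H\frac{X^{v(H)}D^{e(H)}}{v(H)!}\ge I_\Sigma\exp(-o(h)).$$
Replace each edge of $H$ by a planar network, and then attach a rooted connected planar graph at every vertex. The result is a simple connected graph embeddable in $\Sigma$.

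By (F5), $H$ is the unique non-planar 3-connected component of the unique non-planar block of this graph. Uniqueness of the block and 3-connected decompositions therefore recovers $H$ and all the pieces. So the last sum is at most $G_\Sigma(x,y)$. With (13), this proves Proposition 8. $\square$

## 5. Proofs of the theorems

Let $G_h(x,y)$ be the exponential generating function of connected graphs in $\mathcal A^h$. By (F1),
$$\mathcal{OE}^{h-1}\subseteq\mathcal{OE}^h\cap\mathcal{NE}^h\subseteq\mathcal{OE}^h,\qquad\mathcal{NE}^h\subseteq\mathcal E^h\subseteq\mathcal{NE}^{h+1}.$$
Hence Proposition 8 gives, for all four classes and all admissible $(x,y)$,
$$G_h(x,y)=h!\,\kappa^h\exp\bigl(h\psi(x,y)+o(h)\bigr).\tag{14}$$
In particular, $G_h(x,y)\le c^{h+1}h!$ for all $h\ge0$.

### 5.1 The function $\xi$

By (14), the function $t\mapsto\psi(\exp t,1)$ is a limit of convex functions, so it is convex. It is analytic by Lemma 4. It tends to $+\infty$ as $t\uparrow\log\rho$, since $\delta$ and hence $S$ tend to $0$, while $b$ has a positive limit.

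As $x\to0$, we have $X\sim x$, $D\to1$ and $(r,s)\to(0,1)$. Therefore
$$b\to\tfrac29,\qquad S\to\tfrac13-\tfrac49\log2,\qquad 2b/S\to(\tfrac34-\log2)^{-1}.$$
So our function has a finite limit at $-\infty$. Being analytic, convex and not affine, it is strictly convex. Consequently $x\,\partial_x\psi(x,1)$ increases strictly from $0$ to $\infty$ on $(0,\rho)$. Thus $\xi$ is well defined, continuous and strictly decreasing.

As $x\to0$ we also have $a=bX$ and $L_a\sim\log(1/x)$. By (12),
$$x\,\partial_x\psi(x,1)\sim\frac{x\log(1/x)}{\frac34-\log2}.$$
Since $1-\pi(\theta)\sim\xi(\theta)$ as $\theta\to\infty$, the last assertion of Theorem 1 follows.

### 5.2 Proof of Theorem 3

Put $u_{n,h}=|\mathcal A_n^h|/n!$. This is non-decreasing in $n$, because a new vertex can be isolated or a leaf. By (F1),
$$u_{n,h}\le3\,G_h(x,1)\,x^{-n}.\tag{15}$$
With (14), this gives the upper bound in (4).

For the lower bound, suppose first that $\theta>0$. Fix $x<\xi(\theta)$, so that $\tau=x\,\partial_x\psi(x,1)<1/\theta$. Apply (14) slightly above and below $x$. Markov's inequality then shows that orders $(\tau+o(1))h$ carry a proportion $1-o(1)$ of $G_h(x,1)$. Hence some $m=(\tau+o(1))h\le n$ satisfies
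$$u_{n,h}\ge u_{m,h}\ge G_h(x,1)\,x^{-m}\exp(-o(h)).$$
Letting $x\uparrow\xi(\theta)$ gives (4).

Now suppose $\theta=0$. The case $\theta=1$ gives $u_{h,h}\ge c^{-h}h!$. Take the disjoint union of a graph in $\mathcal A^h$ on $h$ vertices and a connected planar graph on the other $n-h>n/2$ vertices. This gives
$$u_{n,h}\ge u_{h,h}\,[x^{n-h}]C(x)\ge h!\,\rho^{-n}\exp(-o(n)),$$
which completes the proof of (4).

For $y>1$, the number of connected graphs in $\mathcal A_n^h$ with at least $\mu n$ edges is at most $n!\,G_h(x,y)x^{-n}y^{-\mu n}$. Take $x=\xi(\theta)$ if $\theta>0$, and take $x$ close to $\rho(y)$ if $\theta=0$. If $\mu$ exceeds the stated limit and $y$ is close enough to $1$, then (4) and (14) show that this is an exponentially small fraction of $|\mathcal A_n^h|$. Taking $y<1$ handles the lower tail.

A graph with at most $k$ components is obtained from a connected graph in the class by deleting fewer than $k$ edges. For fixed $k$ this costs only a polynomial factor, and the number of components is tight by (F1). This proves Theorem 3. $\square$

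### 5.3 Ratios and leaves

Keep $h$ the same while varying the order, and put $x_m=u_{m-1,h}/u_{m,h}$. Let $\ell$ be the number of leaves of $R_{m,h}$. Deleting one or two specified leaves gives
$$\mathbb E\ell=(m-1)x_m,\qquad\mathbb E\,\ell(\ell-1)=\bigl((m-2)^2+1\bigr)x_mx_{m-1}.\tag{16}$$
Since $\operatorname{Var}\ell\ge0$, it follows that
$$x_m\le x_{m-1}+\frac1{m-1}.$$
For $0<\varepsilon<1/2$ and $k=\lfloor\varepsilon n\rfloor$, we deduce that
$$\frac{u_{n,h}}{u_{n+k,h}}\le(x_n+\varepsilon)^k,\qquad\frac{u_{n-k,h}}{u_{n,h}}\ge\max(x_n-2\varepsilon,0)^k.\tag{17}$$

Suppose $\theta<\infty$, and put $\Phi(t)=\inf_{0<x<\rho}\{\theta\psi(x,1)-t\log x\}$. By Section 5.1, $\Phi$ is differentiable with $\Phi'(1)=-\log\xi(\theta)$. This includes $\theta=0$, where $\Phi(t)=-t\log\rho$. Applying (4) at orders $n$ and $n\pm k$ in (17) gives
$$\liminf x_n\ge\exp\frac{\Phi(1)-\Phi(1+\varepsilon)}{\varepsilon}-\varepsilon,\qquad\limsup x_n\le\exp\frac{\Phi(1-\varepsilon)-\Phi(1)}{\varepsilon}+2\varepsilon.$$
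Letting $\varepsilon\downarrow0$ proves that $x_n\to\xi(\theta)$.

If $\theta=\infty$, then $P_{n,h}\to1$ by [10, Theorem 2(c)]. By (F1), the probability that $R_{n,h}$ consists of an isolated vertex and one other component is at least $x_n/3$. So $x_n\to0$.

This proves Theorem 1(2). Applying it also at order $n-1$, we obtain part (3) from (16) and Chebyshev's inequality.

### 5.4 The fragment

The case $\theta=\infty$ is already covered, so let $\theta<\infty$. Let $N_H$ be the number of components of $R_{n,h}$ isomorphic to $H$. For fixed distinct connected planar graphs $H_i$, and $t=\sum_ik_iv(H_i)$, the joint factorial moments are
$$\mathbb E\prod_i(N_{H_i})_{k_i}=\frac{u_{n-t,h}}{u_{n,h}}\prod_i|\mathrm{Aut}\,H_i|^{-k_i}\longrightarrow\prod_i\left(\frac{\xi(\theta)^{v(H_i)}}{|\mathrm{Aut}\,H_i|}\right)^{k_i}.$$
So these counts converge to the independent Poisson variables defining $BP(\xi(\theta))$.

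Small non-planar components are absent by [10, Theorem 1]. Here is a short proof from our estimates. Fix a connected non-planar graph $H$ of order $t$. A *pendant copy* of $H$ is a copy forming one side of a bridge. A graph has at most $2n$ pendant copies, and each meets at most $2t$ others.

A graph with at least $\varepsilon n$ pendant copies therefore has $j=\lfloor\varepsilon n/(3t)\rfloor$ disjoint ones. This forces $j\le h$, and deleting these copies leaves a graph in $\mathcal E^{h-j}$. By (15), the number of such graphs is at most
$$\frac{(n)_{tj}\,(tn)^j}{j!}\,|\mathcal E^{h-j}_{n-tj}|\le c^n\,n!\,(h-j)!.$$
By (4), their proportion in $\mathcal A^h_n$ is at most $c^n/j!\to0$. The expected number of pendant copies is thus $o(n)$. Adding or deleting the bridge shows that this expectation equals $t(n-t)\,\mathbb EN_H$. Hence $\mathbb EN_H\to0$.

For every fixed $m$, the components of order at most $m$ therefore converge in law to those of $BP(\xi(\theta))$. By (F1), the fragment has more than $m$ vertices with probability at most $2/m$. Letting $m\to\infty$ gives convergence in total variation and completes the proof of Theorem 1. $\square$
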